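\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Fr\'echet differentiability on all subspaces]{On Fr\'echet differentiability of a norm on all subspaces of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem attributed to Godefroy asks if a separable Banach space must have separable dual when the restriction of its norm to each infinite dimensional closed subspace has a point of Fr\'echet differentiability. We show in ZFC that the answer is negative, and we identify the spaces which can be given such a norm: they are exactly the separable spaces not containing $\ell_1$. In fact, every separable Banach space has an equivalent G\^ateaux smooth norm whose points of Fr\'echet differentiability are residual in each closed subspace without the Schur property. On the other hand, every equivalent norm on $\ell_1$ has a restriction to an infinite dimensional closed subspace which is nowhere Fr\'echet differentiable.
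\end{abstract}

\maketitle

\section{Introduction}

We work with real Banach spaces, and a subspace is always a closed linear subspace. The remaining terminology is collected in Section \ref{terminology}.

If a Banach space $X$ has separable dual, then every continuous convex function on $X$ is Fr\'echet differentiable on a dense $G_\delta$ set (\cite{asplund}). If $X$ is separable and $X^*$ is not, then some equivalent norm on $X$ is nowhere Fr\'echet differentiable (\cite{lw}). So the separability of $X^*$ can be recognized by inspecting all equivalent norms. It is less clear how much can be read from a single norm. The dual of a separable space is separable if the norm is Fr\'echet differentiable at all nonzero points (see \cite{dgz}), and even if it is just strongly subdifferentiable everywhere (\cite{gomz}). Differentiability on a residual set, however, implies nothing. Moreno showed that every Banach space has an equivalent norm which is Fr\'echet differentiable on a dense open set (see \cite{dhr}), and in the separable case the norm can even be $C^\infty$-smooth on such a set (\cite{dhr}).

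A dense open set may miss any given proper subspace, while the separability of the dual passes to all subspaces. This leads to the following problem, attributed to G.~Godefroy (see the problem lists in \cite{hmz} and \cite{gmz}).

\begin{question}\label{problem}
Let $X$ be a separable Banach space. Suppose that for every infinite dimensional subspace $Y$ of $X$ the restriction of the norm to $Y$ is Fr\'echet differentiable at some point of $Y$. Must $X^*$ be separable?
\end{question}

We are not aware of an earlier solution. Our main result says that, up to renorming, the hypothesis of Question \ref{problem} describes a different classical family of spaces:

\begin{theorem}\label{main-characterization}
For a separable Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ contains no isomorphic copy of $\ell_1$.
\item $X$ has an equivalent G\^ateaux smooth norm whose set of points of Fr\'echet differentiability intersects every infinite dimensional subspace $Y$ of $X$ in a dense $G_\delta$ subset of $Y$.
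\item $X$ has an equivalent norm whose restriction to every infinite dimensional subspace is Fr\'echet differentiable at some point.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{main-renorming} and Lemma \ref{weakly-null} (1) show that (1) implies (2). Clearly (2) implies (3). Theorem \ref{main-ell1} shows that (3) implies (1).
\end{proof}

Note that (2) concerns differentiability in all directions of $X$, and not only in the directions of $Y$. There are separable spaces with nonseparable duals which do not contain $\ell_1$, for example the James tree space (\cite{james}, \cite{ls}). After a renorming each of them answers Question \ref{problem} in the negative. The conclusion of the question can even fail in all subspaces at once:

\begin{theorem}\label{main-example}
There is an infinite dimensional separable Banach space $X$ with a G\^ateaux smooth norm such that for every infinite dimensional subspace $Y$ of $X$
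\begin{itemize}
\item the norm of $Y$ is Fr\'echet differentiable on a dense $G_\delta$ subset of $Y$,
\item $Y^*$ is nonseparable.
\end{itemize}
\end{theorem}
\begin{proof}
Gowers constructed in \cite{gowers} an infinite dimensional separable Banach space which contains neither $\ell_1$ nor an infinite dimensional subspace with separable dual. Apply Theorem \ref{main-characterization} to this space.
\end{proof}

The renorming behind Theorem \ref{main-characterization} can be carried out in any separable space, and it changes the norm as little as we wish:

\begin{theorem}\label{main-renorming}
Let $(X,\|\cdot\|)$ be a separable Banach space and let $0<\e<1$. There is a G\^ateaux smooth norm $\nn{\cdot}$ on $X$ such that
\begin{enumerate}
\item $(1+\e)^{-1}\|x\|\leq\nn{x}\leq(1+\e)\|x\|$ for all $x\in X$,
\item whenever $Y$ is a subspace of $X$ without the Schur property and $x_0\in X$, the points of $x_0+Y$ at which $\nn{\cdot}:X\to\R$ is Fr\'echet differentiable form a dense $G_\delta$ subset of $x_0+Y$.
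\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{meager} and \ref{dichotomy}, Lemma \ref{smulyan} (1) and the Baire category theorem.
\end{proof}

The assumption on $Y$ cannot be weakened to infinite dimensionality, whatever norm is used:

\begin{theorem}\label{main-ell1}
Let $(X,\|\cdot\|)$ be a Banach space which contains an isomorphic copy of $\ell_1$ and let $0<\e<1$. There are an infinite dimensional subspace $Y$ of $X$ and vectors $y_k\in Y$ such that $\|y_k\|\to1$ and
$$\lim_{k\to\infty}\|y+ty_k\|\geq\|y\|+(1-\e)|t|\qquad\text{for all } y\in Y,\ t\in\R.$$
In particular, the norm of $Y$ is nowhere Fr\'echet differentiable.
\end{theorem}
\begin{proof}
Apply Propositions \ref{maurey} and \ref{rough} to a subspace of $X$ isomorphic to $\ell_1$.
\end{proof}

The closest earlier result to Theorem \ref{main-ell1} known to us is the theorem of Godefroy \cite{godefroy} that a space containing $\ell_1$ has an equivalent octahedral norm. There the space is kept and the norm is changed, while we have to keep the norm and may pass to a subspace. Our proof rests on Maurey's characterization of the spaces containing $\ell_1$ (\cite{maurey}).

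The paper is organized as follows. Section \ref{preliminaries} lists the known facts which we use. In Section \ref{steep} we consider points at which a norm grows linearly along all weakly null sequences, and we show that they are meager in every subspace without the Schur property. Section \ref{renorming} contains the main construction, which produces a norm that is Fr\'echet differentiable at all other points. Section \ref{ell1} deals with spaces containing $\ell_1$. Section \ref{final} contains some comments and questions.

\section{Preliminaries}\label{preliminaries}

\subsection{Notation and terminology}\label{terminology}
We put $\N=\{1,2,\dots\}$. The set of finite sequences of elements of $\N$, including the empty one, is $\N^{<\omega}$. For $s\in\N^{<\omega}$ we write $|s|$ for its length, $\sigma(s)$ for the sum of its terms, and $si$ for $s$ followed by $i\in\N$. By $t\supseteq s$ we mean that $t$ extends $s$ or is equal to it.

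$B_X$ and $S_X$ are the closed unit ball and the unit sphere of a Banach space $X$, and $X$ is regarded as a subspace of $X^{**}$. For a subspace $E$ of $X$ its annihilator in $X^*$ is $E^\perp$. By the Hahn--Banach theorem
\begin{equation}\label{distance}
\dist(x,E)=\max\{\varphi(x):\varphi\in B_{X^*}\cap E^\perp\}.
\end{equation}
A norm is G\^ateaux smooth if it is G\^ateaux differentiable at every nonzero point. A space has the Schur property if its weakly null sequences are norm null. Thus a space fails this property exactly when its unit sphere contains a weakly null sequence.

If $X$ is separable, then bounded subsets of $X^*$ are metrizable in the weak$^*$ topology. An element $f$ of such a set $L$ is a \emph{point of continuity} of $L$ if every sequence in $L$ which converges to $f$ in the weak$^*$ topology converges to $f$ in norm.

\subsection{Differentiability of norms}
The following facts are classical (see \cite{dgz}, \cite{fhhmz}). The last one is \v{S}mulyan's criterion.

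\begin{lemma}\label{smulyan}
Let $X$ be a Banach space.
\begin{enumerate}
\item The points of Fr\'echet differentiability of the norm form a $G_\delta$ subset of $X$.
\item An equivalent weak$^*$ lower semicontinuous norm on $X^*$ is dual to an equivalent norm on $X$. If the former is strictly convex, then the latter is G\^ateaux smooth.
\item The norm is Fr\'echet differentiable at $x\neq0$ if and only if every sequence $(f_j)$ in $S_{X^*}$ with $f_j(x)\to\|x\|$ converges in norm.
\end{enumerate}
\end{lemma}

\subsection{Weakly null sequences}

\begin{lemma}\label{weakly-null}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ does not contain $\ell_1$, then no infinite dimensional subspace of $X$ has the Schur property.
\item If $(y_m)$ is weakly null, $\|y_m\|\geq a$ for all $m$, and $E\subseteq X$ is a finite dimensional subspace, then $\liminf_m\dist(y_m,E)\geq a/2$.
\end{enumerate}
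\end{lemma}
\begin{proof}
(1) An infinite dimensional subspace contains a bounded separated sequence. By Rosenthal's theorem \cite{rosenthal} it has a weakly Cauchy subsequence. The consecutive differences of this subsequence are weakly null and not norm null.

(2) Otherwise, after passing to a subsequence, there are $b<a/2$ and $u_m\in E$ with $\|y_m-u_m\|\leq b$. The sequence $(u_m)$ is bounded, so we may assume that it converges to some $u$. Then $y_m-u_m\to-u$ weakly, and so $\|u\|\leq b$. Hence $\limsup_m\|y_m\|\leq2b<a$, a contradiction.
\end{proof}

\subsection{Barycenters}
Let $L\subseteq X^*$ be weak$^*$ compact. The barycenter of a Radon probability measure $\mu$ on $L$ is the functional $x\mapsto\int_L g(x)\,d\mu(g)$. Recall that the set of all such barycenters is the weak$^*$ closed convex hull of $L$.

\begin{lemma}\label{barycenter}
Let $X$ be a separable Banach space, let $L\subseteq X^*$ be weak$^*$ compact, and let $B$ be its weak$^*$ closed convex hull. Suppose that $A\subseteq L$ is weak$^*$ Borel and that every element of $L\setminus A$ is a point of continuity of $L$. If $f\in B$ is not a point of continuity of $B$, then $f$ is the barycenter of a probability measure $\mu$ on $L$ with $\mu(A)>0$.
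\end{lemma}
\begin{proof}
Take $f_j\in B$ converging to $f$ in the weak$^*$ topology with $\inf_j\|f_j-f\|>0$. Let $\mu_j$ be a probability measure on $L$ with barycenter $f_j$. Since $L$ is compact and metrizable, we may assume that the $\mu_j$ converge weakly to a probability measure $\mu$. Its barycenter is $f$.

By Skorokhod's representation theorem (\cite[Theorem 6.7]{billingsley}) there are $L$-valued random variables $\xi_j$ and $\xi$ on one probability space, with distributions $\mu_j$ and $\mu$, such that almost surely $\xi_j\to\xi$ in the weak$^*$ topology. The functions $\|\xi_j-\xi\|$ are uniformly bounded, and they are measurable because $X$ is separable. If $\mu(A)=0$, then they tend to $0$ almost surely. This gives $\|f_j-f\|\leq\mathbb{E}\|\xi_j-\xi\|\to0$, a contradiction.
\end{proof}

\subsection{The second dual}
The next two results are needed only in Section \ref{ell1}. The second one is the principle of local reflexivity (see \cite{fhhmz}).

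\begin{proposition}[\cite{maurey}, see also \cite{rosenthal-types}]\label{maurey}
If a separable Banach space $X$ contains an isomorphic copy of $\ell_1$, then there is $w\in S_{X^{**}}$ such that $\|x+w\|=\|x-w\|$ for all $x\in X$.
\end{proposition}

\begin{proposition}\label{plr}
Let $G$ be a finite dimensional subspace of $X^{**}$, let $F\subseteq X^*$ be finite and let $\delta>0$. There is a linear map $R:G\to X$ such that $\|R\|\leq1+\delta$, $Rx=x$ for $x\in G\cap X$, and $f(Ru)=u(f)$ for $u\in G$ and $f\in F$.
\end{proposition}

\section{Growth of a norm along weakly null sequences}\label{steep}

\begin{definition}\label{def-steep}
Let $(X,\|\cdot\|)$ be a Banach space and $c>0$. A point $x\in X$ is $c$-steep if
$$\liminf_{m\to\infty}\|x+ty_m\|\geq\|x\|+ct$$
for every $t\geq0$ and every weakly null sequence $(y_m)$ in $S_X$. It is steep if it is $c$-steep for some $c>0$.
\end{definition}

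The definition involves all weakly null sequences, and so it can be tested inside any subspace which contains one of them. The following proposition is a form of the familiar principle that convex functions are generically differentiable uniformly in the directions from a fixed weakly compact set. We give a direct proof.

\begin{proposition}\label{meager}
Let $X$ be a Banach space, let $Y$ be a subspace of $X$ without the Schur property, and let $x_0\in X$. Then the steep points of $X$ which belong to $x_0+Y$ form a meager subset of $x_0+Y$.
\end{proposition}
\begin{proof}
Let $M_c$ be the set of $c$-steep points. It is closed, since each of the functions $x\mapsto\liminf_m\|x+ty_m\|-\|x\|$ is Lipschitz. The set of steep points is $\bigcup_{n\in\N}M_{1/n}$, so it is enough to show that $M_c\cap(x_0+Y)$ has empty interior in $x_0+Y$.

Suppose that $x+rB_Y\subseteq M_c$ for some $x$ and $r>0$. Fix a weakly null sequence $(y_m)$ in $S_Y$. We choose its subsequence $(z_k)$ by induction. Given $z_1,\dots,z_{k-1}$, consider the compact set
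$$Q_k=\Big\{x+\sum_{i<k}t_iz_i:\ t_i\geq0,\ \sum_{i<k}t_i\leq r\Big\}\subseteq M_c.$$
The functions $(u,t)\mapsto\|u+ty_m\|-\|u\|-ct$ on $Q_k\times[0,r]$ have a common Lipschitz constant, and their lower limit is nonnegative at each point. By compactness, we can take as $z_k$ a term $y_m$, later than those already used, such that
\begin{equation}\label{step}
\|u+tz_k\|\geq\|u\|+ct-cr2^{-k-1}\qquad\text{for all }u\in Q_k,\ t\in[0,r].
\end{equation}
Let $z=\sum_{k\leq n}\lambda_kz_k$ be a convex combination. Apply \eqref{step} to $u=x+r\sum_{i<k}\lambda_iz_i$ and $t=r\lambda_k$, and sum over $k\leq n$. We obtain
$$r\|z\|\geq\|x+rz\|-\|x\|\geq cr-cr/2.$$
So all convex combinations of the weakly null sequence $(z_k)$ have norm at least $c/2$. This contradicts Mazur's theorem.
\end{proof}

\section{A norm which is Fr\'echet differentiable or steep at every point}\label{renorming}

In this section $(X,\|\cdot\|)$ is a nonzero separable Banach space and $0<\e<1$. Balls and distances refer to $\|\cdot\|$ and to its dual norm. Fix a dense sequence $(x_i)_{i\in\N}$ in $S_X$, and for $n\geq0$ put
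$$E_n=\lin\{x_1,\dots,x_n\},\qquad D_n=B_{X^*}\cap E_n^\perp.$$
The sets $D_n$ are convex, symmetric and weak$^*$ compact, and they decrease from $D_0=B_{X^*}$. If $\varphi_j\in D_{n_j}$ and $n_j\to\infty$, then $\varphi_j\to0$ in the weak$^*$ topology.

We enlarge the dual ball by attaching small multiples of the sets $D_n$ at a weak$^*$ dense sequence of its points. Then we do the same to each attached set, and so on. Put $r_0=1$ and $r_k=\e2^{-k}$ for $k\in\N$. By induction on the length of $s\in\N^{<\omega}$ define $g_s\in X^*$ and $C_s\subseteq X^*$ so that
\begin{itemize}
\item $g_\emptyset=0$,
\item $C_s=g_s+r_{|s|}D_{\sigma(s)}$,
\item $\{g_{si}:i\in\N\}$ is a weak$^*$ dense subset of $C_s$.
\end{itemize}
In particular $C_\emptyset=B_{X^*}$. Let $K_s$ be the weak$^*$ closure of $\bigcup_{t\supseteq s}C_t$. Finally, let $L=K_\emptyset\cup(-K_\emptyset)$ and let $B$ be the weak$^*$ closed convex hull of $L$.

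\begin{lemma}\label{tree}
The following hold.
\begin{enumerate}
\item $K_s\subseteq g_s+2r_{|s|}D_{\sigma(s)}$ for every $s\neq\emptyset$.
\item $K_s=C_s\cup\bigcup_{i\in\N}K_{si}$ for every $s$.
\item If a sequence in $K_s$ converges in the weak$^*$ topology to a point outside $C_s$, then it has a subsequence contained in $K_{si}$ for a single $i\in\N$.
\item $B_{X^*}\subseteq B\subseteq(1+\e)B_{X^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t\supseteq s$, then $\sigma(t)\geq\sigma(s)$, so $C_t-g_t\subseteq r_{|t|}D_{\sigma(s)}$, and in particular $g_{ti}-g_t\in r_{|t|}D_{\sigma(s)}$. Adding these relations along the path from $s$ to $t$ we get
$$C_t\subseteq g_s+\Big(\sum_{k=|s|}^{|t|}r_k\Big)D_{\sigma(s)}.$$
For $s\neq\emptyset$ the sum is at most $2r_{|s|}$, and for $s=\emptyset$ it is at most $1+\e$. Since $D_{\sigma(s)}$ is weak$^*$ closed, convex and symmetric, this proves (1) and (4).

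Let $P=C_s\cup\bigcup_iK_{si}$, and suppose that $f_j\in P$ converge to $f\notin C_s$ in the weak$^*$ topology. As $C_s$ is closed, for all large $j$ we have $f_j\in K_{si_j}$ for some $i_j$. If $i_j\to\infty$ along a subsequence, then by (1) the differences $f_j-g_{si_j}$ tend to $0$ in the weak$^*$ topology along it. Since $g_{si_j}\in C_s$, this would give $f\in C_s$. So $(i_j)$ is bounded, and a subsequence of $(f_j)$ lies in a single $K_{si}$. In particular $f\in P$. Thus $P$ is weak$^*$ closed. Since $\bigcup_{t\supseteq s}C_t\subseteq P\subseteq K_s$, we obtain (2), and then the above argument gives (3).
\end{proof}

\begin{lemma}\label{continuity}
Let $A=\bigcup_{s\in\N^{<\omega}}(C_s\cup(-C_s))$. Every element of $L\setminus A$ is a point of continuity of $L$.
\end{lemma}
\begin{proof}
Suppose that $f\in L\setminus A$, that $f_j\in L$ converge to $f$ in the weak$^*$ topology, and that $\|f_j-f\|\geq\delta>0$ for all $j$. Passing to a subsequence and changing all signs if necessary, we may assume that all $f_j$ are in $K_\emptyset$. Take $k\in\N$ with $4r_k<\delta$. Using Lemma \ref{tree} (3) $k$ times we find $s$ of length $k$ such that $K_s$ contains infinitely many terms $f_j$, and so it contains $f$ as well. But the diameter of $K_s$ is at most $4r_k$ by Lemma \ref{tree} (1), a contradiction.
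\end{proof}

\begin{lemma}\label{thick}
Suppose that $h\in B$ is not a point of continuity of $B$. Then there are $\eta>0$, functionals $h_j$ converging to $h$ in the weak$^*$ topology and integers $n_j\to\infty$ such that
$$h_j+\eta D_{n_j}\subseteq B\qquad\text{for all }j\in\N.$$
\end{lemma}
\begin{proof}
By Lemmas \ref{barycenter} and \ref{continuity}, $h$ is the barycenter of a probability measure on $L$ which gives a mass $\lambda>0$ to one of the sets $C_s$ or $-C_s$. The sets $L$, $B$ and $D_n$ are symmetric, so we may assume that it is $C_s$. Since $C_s$ is convex and weak$^*$ compact, it follows that
$$h=\lambda u+(1-\lambda)v\qquad\text{for some }u\in C_s,\ v\in B.$$
Choose $i_j\in\N$ such that $g_{si_j}\to u$ in the weak$^*$ topology, and put
$$h_j=\lambda g_{si_j}+(1-\lambda)v,\qquad n_j=\sigma(si_j)+j,\qquad\eta=\lambda r_{|s|+1}.$$
Then $h_j+\eta D_{n_j}\subseteq\lambda C_{si_j}+(1-\lambda)v\subseteq B$.
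\end{proof}

To pass from $B$ to a G\^ateaux smooth norm we use the standard device of adding a weak$^*$ continuous Hilbertian term to the dual norm (see \cite{dgz}).

\begin{proposition}\label{dichotomy}
There is a G\^ateaux smooth norm $\nn{\cdot}$ on $X$ such that $(1+\e)^{-1}\|\cdot\|\leq\nn{\cdot}\leq(1+\e)\|\cdot\|$ and every $x\in X$ is a point of Fr\'echet differentiability of $\nn{\cdot}$ or a steep point of $(X,\nn{\cdot})$.
\end{proposition}
\begin{proof}
Let $p$ be the Minkowski functional of $B$. It is a weak$^*$ lower semicontinuous norm on $X^*$ with unit ball $B$, and $(1+\e)^{-1}\|f\|\leq p(f)\leq\|f\|$ by Lemma \ref{tree} (4). Put
$$q(f)=\Big(\sum_{i\in\N}4^{-i}f(x_i)^2\Big)^{1/2},\qquad\nn{f}=p(f)+\e q(f).$$
The function $q$ is an inner product norm on $X^*$ which is weak$^*$ continuous on bounded sets. Moreover $q(f)\leq\|f\|$ for $f\in X^*$, and $q(\varphi)\leq2^{-n}$ for $\varphi\in D_n$. Equality in the triangle inequality for $\nn{\cdot}$ forces equality for $q$, so $\nn{\cdot}$ is strictly convex. By Lemma \ref{smulyan} (2) it is dual to a G\^ateaux smooth norm on $X$, which we also denote by $\nn{\cdot}$. The required inequalities hold on $X^*$, and hence on $X$.

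The origin is $1$-steep. So fix $x\neq0$, and let $f$ be the unique functional with $\nn{f}\leq1$ and $f(x)=\nn{x}$. Then $\nn{f}=1$. Put $h=f/p(f)$, so that
\begin{equation}\label{h}
h\in B,\qquad\nn{h}=1+\e q(h),\qquad h(x)=\nn{h}\,\nn{x}.
\end{equation}

\emph{Case 1: $h$ is a point of continuity of $B$.}
Suppose that $\nn{f_j}=1$ and $f_j(x)\to\nn{x}$. By the uniqueness of $f$, every weak$^*$ cluster point of $(f_j)$ equals $f$, so $f_j\to f$ in the weak$^*$ topology. Therefore
$$p(f_j)=1-\e q(f_j)\longrightarrow1-\e q(f)=p(f).$$
The elements $f_j/p(f_j)$ of $B$ thus converge to $h$ in the weak$^*$ topology, and so in norm. Hence $f_j\to f$ in norm. By Lemma \ref{smulyan} (3), $\nn{\cdot}$ is Fr\'echet differentiable at $x$.

\emph{Case 2: $h$ is not a point of continuity of $B$.}
Take $\eta$, $h_j$ and $n_j$ from Lemma \ref{thick}, and put
$$a_j=1+\e q(h_j)+\e\eta2^{-n_j}.$$
For $\varphi\in D_{n_j}$ we have $p(h_j+\eta\varphi)\leq1$, and so $\nn{h_j+\eta\varphi}\leq a_j$. By \eqref{distance} it follows that
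\begin{equation}\label{lower}
a_j\nn{z}\geq h_j(z)+\eta\dist(z,E_{n_j})\qquad\text{for all }z\in X.
\end{equation}
Let $t\geq0$ and let $(y_m)$ be weakly null with $\nn{y_m}=1$. Then $\|y_m\|\geq1/2$, so $\liminf_m\dist(y_m,E_{n_j})\geq1/4$ by Lemma \ref{weakly-null} (2). Also
$$\dist(x+ty_m,E_{n_j})\geq t\dist(y_m,E_{n_j})-\dist(x,E_{n_j}).$$
So \eqref{lower} for $z=x+ty_m$ gives, for each fixed $j$,
$$a_j\liminf_{m\to\infty}\nn{x+ty_m}\geq h_j(x)+\frac{\eta t}{4}-\eta\dist(x,E_{n_j}).$$
As $j\to\infty$ we have $a_j\to\nn{h}$, $h_j(x)\to h(x)$ and $\dist(x,E_{n_j})\to0$. Using \eqref{h} we conclude that
$$\liminf_{m\to\infty}\nn{x+ty_m}\geq\nn{x}+\frac{\eta}{4\nn{h}}\,t.$$
The constant depends neither on $t$ nor on $(y_m)$, so $x$ is steep.
\end{proof}

\section{Nowhere differentiable restrictions in spaces containing $\ell_1$}\label{ell1}

In this section $X$ is a Banach space and $w\in S_{X^{**}}$ satisfies $\|x+w\|=\|x-w\|$ for all $x\in X$. For $x\in X$ and $t\in\R$ put
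$$N(x,t)=\|x+tw\|.$$
The function $N$ is convex and $1$-Lipschitz in each variable, and
\begin{equation}\label{symmetry}
N(x,t)=N(x,-t)=N(-x,t),\qquad N(x,0)=\|x\|,\qquad N(0,t)=|t|.
\end{equation}
We look for a subspace $Y$ such that $N(y,\cdot)$ has a corner at $0$ for every $y\in Y$, and such that a sequence from $Y$ imitates $w$. The first lemma is the usual way in which $w$ produces copies of $\ell_1$ (cf.\ \cite{maurey}, \cite{rosenthal-types}).

\begin{lemma}\label{imitate}
Let $E\subseteq X$ be a finite dimensional subspace, $k\in\N$ and $\gamma>0$. There are $v_1,\dots,v_k\in X$ such that for all $x\in E$, $b\in\R^k$ and $t\geq0$
$$\Big|N\Big(x+\sum_{i\leq k}b_iv_i,\,t\Big)-N(x,\|b\|_1+t)\Big|\leq\gamma\,(\|x\|+\|b\|_1+t).$$
\end{lemma}
\begin{proof}
Let $0<\delta<1$. First we find $v\in X$ such that for all $x\in E$, $s\in\R$ and $t\geq0$
\begin{equation}\label{one}
(1-\delta)N(x,|s|+t)\leq N(x+sv,t)\leq(1+\delta)N(x,|s|+t).
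\end{equation}
Let $G=E+\R w$, and let $F\subseteq B_{X^*}$ be a finite set such that $\max_{f\in F}u(f)\geq(1-\delta)\|u\|$ for all $u\in G$. Take $R$ from Proposition \ref{plr} and put $v=Rw$. By \eqref{symmetry} we may replace $(x,s)$ with $(-x,-s)$, so we may assume that $s\geq0$. We may also assume that $s+t>0$. Put $u=x+(s+t)w$. The vectors $u$ and $x+sv+tw$ agree on $F$, which gives the first inequality of \eqref{one}. The second one follows from
$$x+sv+tw=\frac{s}{s+t}Ru+\frac{t}{s+t}u.$$

Now choose $v_i$ successively as in \eqref{one} for the spaces $E+\lin\{v_1,\dots,v_{i-1}\}$. Removing $v_k,\dots,v_1$ one at a time, we see that $N(x+\sum_ib_iv_i,t)$ lies between $(1-\delta)^k$ and $(1+\delta)^k$ times $N(x,\|b\|_1+t)$. Since the last number is at most $\|x\|+\|b\|_1+t$, a sufficiently small $\delta$ works.
\end{proof}

An approximate equality as in Lemma \ref{imitate} says nothing about scales smaller than its error, and so it does not exclude differentiability. For this reason each vector spanning $Y$ will be corrected infinitely many times, each correction being much larger than the error of the previous step.

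\begin{proposition}\label{rough}
Let $0<\e<1$. There is a sequence $(y_k)$ in $X$ such that for all $y\in Y=\overline{\lin}\{y_k:k\in\N\}$ and $t\in\R$
\begin{equation}\label{goal}
\lim_{k\to\infty}\|y+ty_k\|=N(y,t)\geq\|y\|+(1-\e)|t|.
\end{equation}
Consequently $\|y_k\|\to1$, the space $Y$ is infinite dimensional, and its norm is nowhere Fr\'echet differentiable.
\end{proposition}
\begin{proof}
Let $(e_i)$ be the unit vector basis of $\ell_1$. Put $\gamma_k=\e4^{-k-2}$ for $k\geq0$, and
$$c_0=1,\qquad c_k=c_{k-1}-2^{k+1}\gamma_{k-1}-\gamma_k\quad(k\in\N).$$
Since $2^{k+1}\gamma_{k-1}=\e2^{-k-1}$, we have $1-\e\leq c_k\leq1$ for all $k$.

We define finite rank operators $T_k:\ell_1\to X$, starting with $T_0=0$. Given $T_{k-1}$, apply Lemma \ref{imitate} to its range, to $k$ and to $\gamma=\gamma_k/5$. We obtain vectors $v_{k,1},\dots,v_{k,k}$, whose norms are at most $1+\gamma\leq2$. For $a\in\ell_1$ put
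$$T_ka=T_{k-1}a+2^{-k}\sum_{i<k}a_iv_{k,i}+a_kv_{k,k},\qquad s_k(a)=2^{-k}\sum_{i<k}|a_i|+|a_k|.$$
Then $T_ke_i=0$ for $i>k$, and $\|T_ke_i\|\leq2+2\sum_{j\in\N}2^{-j}=4$ for all $i$, so $\|T_k\|\leq4$. As $\|T_{k-1}a\|+s_k(a)\leq5\|a\|_1$, the choice of the $v_{k,i}$ gives
\begin{equation}\label{compare}
|N(T_ka,t)-N(T_{k-1}a,s_k(a)+t)|\leq\gamma_k(\|a\|_1+t)\qquad(a\in\ell_1,\ t\geq0).
\end{equation}

We claim that for every $k\geq0$
\begin{equation}\label{invariant}
N(T_ka,t)\geq\|T_ka\|+c_kt-2\gamma_k\|a\|_1\qquad(a\in\ell_1,\ t\geq0).
\end{equation}
This is clear for $k=0$. Assume it for $k-1$. Deleting the coordinates of $a$ beyond the $k$-th does not change $T_ka$ and does not increase $\|a\|_1$, so we may assume that $a$ is supported on $\{1,\dots,k\}$. The case $a=0$ is trivial. Otherwise put $x=T_{k-1}a$ and $s=s_k(a)$, and note that $s\geq2^{-k}\|a\|_1>0$. The inductive hypothesis yields
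$$\frac{N(x,s)-N(x,0)}{s}\geq c_{k-1}-2^{k+1}\gamma_{k-1}=c_k+\gamma_k.$$
Since $N(x,\cdot)$ is convex, $N(x,s+t)\geq N(x,s)+(c_k+\gamma_k)t$ for all $t\geq0$. Using \eqref{compare} first at $t$ and then at $0$ we get
\begin{align*}
N(T_ka,t)&\geq N(x,s+t)-\gamma_k(\|a\|_1+t)\\
&\geq N(x,s)+c_kt-\gamma_k\|a\|_1\\
&\geq\|T_ka\|+c_kt-2\gamma_k\|a\|_1,
\end{align*}
which proves \eqref{invariant}.

For $k>i$ we have $\|T_ke_i-T_{k-1}e_i\|\leq2^{1-k}$. So $y_i=\lim_kT_ke_i$ exists, and $\|y_k-T_ke_k\|\leq2^{1-k}$. Let $a$ be finitely supported, and let $y=\sum_ia_iy_i=\lim_kT_ka$. Letting $k\to\infty$ in \eqref{invariant} and using \eqref{symmetry}, we obtain the inequality in \eqref{goal}. If $t\in\R$ and $k$ is beyond the support of $a$, then \eqref{compare}, applied to the vector $a+te_k$ and the scalar $0$, reads
$$\Big|\,\|T_ka+tT_ke_k\|-N\big(T_{k-1}a,\,2^{-k}\|a\|_1+|t|\big)\Big|\leq\gamma_k(\|a\|_1+|t|).$$
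Letting $k\to\infty$ we obtain the equality in \eqref{goal}. All the functions of $y$ which occur in \eqref{goal} are $1$-Lipschitz, so it holds for every $y\in Y$.

For $y=0$ and $t=1$ we get $\|y_k\|\to1$. If a subsequence of $(y_k)$ converged to some $y\in Y$, then \eqref{goal} would fail for this $y$ and $t=-1$. Hence $Y$ is infinite dimensional. Finally, for all $y\in Y$ and $t>0$
$$\lim_{k\to\infty}\frac{\|y+ty_k\|+\|y-ty_k\|-2\|y\|}{t}\geq2(1-\e).$$
If the norm of $Y$ were Fr\'echet differentiable at $y$, these quotients would tend to $0$ as $t\to0$ uniformly in $k$.
\end{proof}

\section{Final remarks}\label{final}

\subsection{Finite dimensional subspaces}
The norm from Theorem \ref{main-characterization} (2) is G\^ateaux smooth, so its restriction to a finite dimensional subspace is Fr\'echet differentiable at all nonzero points. Thus the restriction to every nonzero subspace is Fr\'echet differentiable on a dense $G_\delta$ set. However, (2) itself cannot be extended to finite dimensional subspaces unless $X^*$ is separable. Indeed, if the points of Fr\'echet differentiability of the norm of $X$ meet all one dimensional subspaces, then by homogeneity they include all nonzero vectors.

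\subsection{Dual balls}
By Lemma \ref{smulyan} (3), Fr\'echet derivatives of the norm of $Y$ are weak$^*$ strongly exposed points of $B_{Y^*}$. If they exist on a dense subset of $Y$, then by the separation theorem their weak$^*$ closed convex hull is $B_{Y^*}$. So for $X$ as in Theorem \ref{main-example}, the unit ball of every infinite dimensional quotient of $X^*$ by a weak$^*$ closed subspace is the weak$^*$ closed convex hull of its weak$^*$ strongly exposed points. Yet none of these quotients has the Radon--Nikod\'ym property, as each is a nonseparable dual of a separable space (see \cite{fhhmz}).

\subsection{Nonseparable spaces}
Proposition \ref{meager} and Theorem \ref{main-ell1} hold in all Banach spaces. Separability is essential for the construction of Section \ref{renorming}, where the sets $D_n$ must shrink to $0$ in the weak$^*$ topology while the spaces $E_n$ remain finite dimensional. So we do not know the answer to the following:

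\begin{question}
Suppose that a nonseparable Banach space does not contain $\ell_1$. Does it have an equivalent norm whose restriction to every infinite dimensional subspace is Fr\'echet differentiable at some point? Is this so at least for weakly compactly generated spaces?
\end{question}

\begin{thebibliography}{99}

\bibitem{asplund} E. Asplund, \emph{Fr\'echet differentiability of convex functions}, Acta Math. 121 (1968), 31--47.

\bibitem{billingsley} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{dhr} S. Dantas, P. H\'ajek, T. Russo, \emph{Smooth and polyhedral norms via fundamental biorthogonal systems}, arXiv:2201.03379.

\bibitem{dgz} R. Deville, G. Godefroy, V. Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{fhhmz} M. Fabian, P. Habala, P. H\'ajek, V. Montesinos, V. Zizler, \emph{Banach space theory. The basis for linear and nonlinear analysis}, Springer, New York, 2011.

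\bibitem{godefroy} G. Godefroy, \emph{Metric characterization of first Baire class linear forms and octahedral norms}, Studia Math. 95 (1989), 1--15.

\bibitem{gomz} G. Godefroy, V. Montesinos, V. Zizler, \emph{Strong subdifferentiability of norms and geometry of Banach spaces}, Comment. Math. Univ. Carolin. 36 (1995), 493--502.

\bibitem{gowers} W. T. Gowers, \emph{A Banach space not containing $c_0$, $\ell_1$ or a reflexive subspace}, Trans. Amer. Math. Soc. 344 (1994), 407--420.

\bibitem{gmz} A. J. Guirao, V. Montesinos, V. Zizler, \emph{Open problems in the geometry and analysis of Banach spaces}, Springer, 2016.

\bibitem{hmz} P. H\'ajek, V. Montesinos, V. Zizler, \emph{Geometry and G\^ateaux smoothness in separable Banach spaces}, Oper. Matrices 6 (2012), 201--232.

\bibitem{james} R. C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. 80 (1974), 738--743.

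\bibitem{lw} E. B. Leach, J. H. M. Whitfield, \emph{Differentiable functions and rough norms on Banach spaces}, Proc. Amer. Math. Soc. 33 (1972), 120--126.

\bibitem{ls} J. Lindenstrauss, C. Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. 54 (1975), 81--105.

\bibitem{maurey} B. Maurey, \emph{Types and $\ell_1$-subspaces}, Texas Functional Analysis Seminar 1982--1983, Longhorn Notes, Univ. Texas, Austin, 1983, 123--137.

\bibitem{rosenthal} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 2411--2413.

\bibitem{rosenthal-types} H. P. Rosenthal, \emph{Double dual types and the Maurey characterization of Banach spaces containing $\ell^1$}, Texas Functional Analysis Seminar 1983--1984, Longhorn Notes, Univ. Texas, Austin, 1984, 1--37.

\end{thebibliography}

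\end{document}
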